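# The denominator conjecture for marked surfaces: true in genus zero, false in every positive genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomin and Zelevinsky conjectured that cluster monomials are determined by their denominator vectors. We prove this for every initial seed of every cluster algebra from a surface or orbifold of genus zero, which includes all classical affine types. In any genus, we prove it for every triangulation whose loops are separating. We also show that the conjecture fails, already for cluster variables, on every surface of genus at least two and on every torus with at least three holes.

## 1. Introduction

A cluster monomial is a Laurent polynomial in the initial cluster. The exponents in its denominator form its *d-vector*. The **denominator conjecture** ([FZ1, Conj. 4.17], [FZ2, Conj. 7.6]) says that, for every initial seed, distinct cluster monomials have distinct d-vectors.

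**Previous results.** The conjecture holds in rank two [SZ], for acyclic initial seeds [CK, RS], and in finite type [FG3]. In skew-symmetric affine type, the weaker statement for cluster variables is known [FG1]. Fei [F] found a counterexample of rank four, and Yurikusa [Y2] then asked for which cluster algebras the conjecture holds.

For marked surfaces, Fu and Geng [FG2] proved it for "strong admissible" triangulations. Yurikusa [Y2, Thm 1.7] proved it for the larger class of tagged triangulations with neither loops nor arcs joining punctures. That class contains no triangulation of a sphere, and it misses seeds of affine types $\tilde A$ and $\tilde D$.

**New results.** A *hole* is a puncture or a boundary component.

**Theorem A.** *Let $T$ be a tagged triangulation of a marked surface $S$ such that every loop of $T$ separates $S$. Then distinct cluster monomials have distinct d-vectors with respect to $T$. In particular, the conjecture holds for every seed in genus zero, and for every loopless triangulation in any genus.*

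**Corollary.** *The conjecture holds for every seed of every cluster algebra from an orbifold of genus zero. Hence it holds for every seed in all classical affine types.*

**Theorem B.** *Suppose $S$ has genus at least two, or has genus one and at least three holes. Then, for some initial seed, two distinct cluster variables have the same d-vector.*

This answers Yurikusa's question for all marked surfaces except tori with one or two holes, which we do not classify. The once-punctured torus is known to satisfy the conjecture.

The statement of [Y2, Thm 1.7] also includes all once-punctured closed surfaces. Theorem B shows that this clause must be restricted to the torus. The torus is the only such surface on which d-vectors agree with the intersection vectors used there [Y1, Thm 1.3].

**Method.** Our treatment of tags resembles that of Chen and Zheng [CZ] in type D. They compute in an untagged model, treat two conjugate tagged arcs as one $\mathbb Z/2$-symmetric object, carry the tags as extra data, and obtain type B from the symmetric part. We use this last idea for orbifolds in §6.

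At every puncture, we replace conjugate pairs by loops as in [FST, Y2]. Recovering the tags from a d-vector then becomes a piecewise linear complementarity problem. We prove uniqueness by a degree argument of a kind familiar from linear complementarity theory (compare [STW]). The main work is to show that all the relevant Jacobian determinants are positive.

## 2. Denominators in normal coordinates

We follow the conventions of [FST]. In particular, spheres with at most three punctures are excluded.

Cluster monomials correspond bijectively to *tagged multi-arcs*, the finite multisets of pairwise compatible tagged arcs [FST, FT]. On a once-punctured closed surface only plain arcs are used. By [FST, Def. 8.4 and Thm 8.6], the $\alpha$-entry of the d-vector of $\beta$ is
$$(\alpha|\beta)=A-B-C+D,$$
where:

- $A$ is the minimal number of interior crossings.
- $B=0$ unless $\alpha$ is a loop. In that case $B$ counts the segments of $\beta$ between consecutive crossings that form a contractible triangle with two segments of $\alpha$ starting at its base point.
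- $C=1$ if the underlying arcs coincide, and $C=0$ otherwise.
- $D$ counts the ends of $\beta$ that lie at an endpoint of $\alpha$ and are tagged differently from $\alpha$ there.

We extend $(\alpha|\cdot)$ additively to multi-arcs.

Let $T^\circ$ be an ideal triangulation. Its *edges* are its arcs and the boundary segments. The word *loop* always refers to an arc. Write $a^\pm=\max(\pm a,0)$. For $x\in\mathbb R^{T^\circ}$, put $x_e=0$ on boundary segments. For a corner $k$ of a triangle, with sides $e,e'$ and opposite side $f$, define
$$u_k=(x_f^+-x_e^+-x_{e'}^+)^+,\qquad c_k=\min\Big(x_e^+,\ x_{e'}^+,\ \tfrac12(x_e^++x_{e'}^+-x_f^+)^+\Big).$$

A loop $\alpha$ at $p$ divides the corners at $p$ into two *fans*: those between its two ends, and the rest. Let $B_\alpha(x)$ be the sum of the minima of $c_k$ over the two fans. Each minimum is at most $x_\alpha^+/2$, because the two corners adjacent to $\alpha$ in one triangle satisfy $c_k+c_{k'}\le x_\alpha^+$.

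An *ideal multi-arc* $L$ is a multiset of pairwise noncrossing untagged arcs. It may contain *nooses*, that is, loops cutting out a once-punctured monogon. The arc inside a noose is its *radius*. Put
$$x_e(L)=\#\{\text{crossings of $L$ with }e\}-\#\{\text{copies of $e$ in }L\}-\#\{\text{nooses in $L$ with radius }e\}.$$

For $x=x(L)$, these quantities have their usual meanings (compare [M]). The number $x_e^+$ is the crossing number, $u_k$ counts the ends in the interior of corner $k$, and $c_k$ counts the segments cutting off $k$. Gluing the segments recovers the arcs of $L$ outside $T^\circ$, and $x^-$ then recovers the others. So $x(L)$ determines $L$.

The segments counted by $B$ are those that run through a whole fan. There are $B_\alpha(x(L))$ of them.

## 3. Proof of Theorem B

Take loops $e,f,h,e',f',h',t$ at a point $a$, with ends in the cyclic order
$$t,\ f',\ h',\ h',\ e',\ f,\ e,\ t,\ e',\ f',\ e,\ h,\ h,\ f .$$
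Let corner $i$ follow the $i$-th end. The faces are four triangles, with corners
$$\{1,7,10\},\quad\{2,4,9\},\quad\{5,8,14\},\quad\{6,11,13\},$$
and two monogons $\{3\}$ and $\{12\}$. This is a torus, since $1-7+6=0$. The fans of $e,f,e',f'$ that avoid corner 1 consist of corners 7–10, 6–13, 5–8 and 2–9 respectively.

If $S$ has boundary, replace $t$ by two parallel copies. Between their first ends insert a boundary component through $a$, cut off by a loop if it has further marked points. This adds a corner between 7 and 8 with the same count as those two, and does not affect what follows.

Let $S$ have genus $g$ and $n$ holes. Number the crossing points on $e,f$ from their first ends, and those on $e',f'$ from their second ends.

**Case 1: $g+n\ge4$.** Put the remaining $g-1$ handles and $n-1$ holes into the two monogons, at least one in each, and triangulate these regions arbitrarily. Define curve systems $\beta_0,\beta_1$ by the table. In each of the two regions, both systems consist of three parallel segments running through all corners at $a$.

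| | crossings with $e,f,h,e',f',h',t$ | $c_1,\dots,c_{14}$ |
|---|---|---|
| $\beta_0$ | 4, 2, 6, 5, 1, 6, 2 | 0, 1, 3, 5, 2, 0, 2, 2, 0, 1, 4, 3, 2, 0 |
| $\beta_1$ | 5, 3, 6, 6, 2, 6, 2 | 0, 1, 3, 5, 3, 1, 2, 2, 1, 2, 4, 3, 2, 0 |

Each system has one end in corner 1 and one in corner 14. Following the segments from corner 1 gives
$$\beta_0:\ e_3\,f_1\,e'_5\,f'_1\,e_4\,f_2\,e'_4\,e'_1\,e_1\,e_2\,e'_2\,e'_3,$$
$$\beta_1:\ e_3\,e_2\,e'_2\,e'_5\,f_2\,e_4\,f'_2\,e'_6\,f_1\,e_1\,e'_1\,f'_1\,e_5\,f_3\,e'_4\,e'_3 .$$
Every crossing point on these four loops occurs, so each system is a single arc. Neither is a noose, since a noose at $a$ crosses every loop at $a$ an even number of times. They therefore give two distinct cluster variables.

On $e,f,e',f'$, passing from $\beta_0$ to $\beta_1$ raises the crossing number by one and raises $B$ from 0 to 1. On every other arc of the triangulation, both numbers are unchanged. So the d-vectors agree.

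**Case 2: $g=2$, $n=1$.** Replace the two monogons by an annulus joining $h$ to $h'$, triangulated by two arcs $s,s'$. Use the following systems, with $i\in\{0,1\}$ to be chosen.

| | crossings with $e,f,h,e',f',h',t,s,s'$ | $c_1,\dots,c_{14}$ |
|---|---|---|
| $\beta_0$ | 4, 2, 6, 3, 1, 4, 1, $i+5$, $i+3$ | 0, 1, ∗, 3, 2, 0, 1, 1, 0, 1, 4, ∗, 2, 0 |
| $\beta_1$ | 5, 3, 6, 4, 2, 4, 1, $i+6$, $i+4$ | 0, 1, ∗, 3, 3, 1, 1, 1, 1, 2, 4, ∗, 2, 0 |

Corners 3 and 12 are now subdivided. Their counts for $\beta_0$ are $(3,i+1,1)$ and $(4,i+2,2)$, and for $\beta_1$ the middle entries are one larger. Thus the crossing number and $B$ both rise by one on $e,f,e',f',s,s'$, and are unchanged elsewhere. The d-vectors agree, provided both systems are single arcs.

Exactly two strands cross the annulus. They join the two middle points of $h$ to those of $h'$, and changing $i$ interchanges the matching. Temporarily replace these strands by two U-turns.

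Then $\beta_0$ becomes the single arc
$$e_2\,e_1\,e'_1\,e'_2\,f_2\,e_4\,f'_1\,e'_3\,f_1\,e_3.$$
So one of the two matchings gives a single arc, and we choose $i$ accordingly.

The system $\beta_1$ becomes the arc $e_2e_3$ together with the closed curve
$$e_1\,f_1\,e'_4\,f'_2\,e_4\,f_2\,e'_3\,e'_2\,f_3\,e_5\,f'_1\,e'_1.$$
Each contains one of the U-turns, so either matching joins them into a single arc. There are no nooses on this surface. ∎

## 4. Reduction of Theorem A to a Jacobian computation

The pairing is invariant under changing all tags at a puncture in both arguments. So we may assume that $T$ comes from an ideal triangulation $T^\circ$, all of whose loops separate.

A self-folded triangle has a loop $\ell$, a radius $\rho$ and an *inner* puncture $o$. In $T$, the loop $\ell$ is replaced by the copy $\rho'$ of $\rho$ notched at $o$. We index $\rho'$ by $\ell$.

Let $P$ be the set of punctures that are not inner. A *vertex* is a point of $P$ or a boundary marked point. Vectors in $\mathbb R^P$ are extended by zero to all other marked points.

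### 4.1 Separating the tags from the curves

Let $M$ be a tagged multi-arc. Replace as many conjugate pairs as possible by nooses enclosing the puncture at which their tags differ. All remaining ends at any one puncture then have the same tag. Let $M^\circ$ be the underlying ideal multi-arc, and let $m_p$ be the number of notched ends remaining at $p$. These data determine $M$.

At an inner puncture, $(\rho'|M)-(\rho|M)$ is the number of plain ends minus the number of notched ends. Changing tags there preserves $T$. So, when comparing two multi-arcs with equal d-vectors, we may assume that $m_o=0$ for both at every inner puncture.

For $(x,m)\in\mathbb R^{T^\circ}\times\mathbb R^P$ define
$$d_e=x_e+m_p+m_q\quad(e\text{ an arc joining }p\ne q),\qquad d_\alpha=x_\alpha-B_\alpha(x)+m_p\quad(\alpha\text{ a loop at }p).$$

**Lemma 1.** *The d-vector of $M$ is $d(x(M^\circ),m)$.*

*Proof.* Both sides are additive over the arcs of $M^\circ$. First let $\alpha\in T$ be plain. For an arc of $M^\circ$ that is not a noose, the claim is the definition of the pairing.

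Now let $\lambda$ be a noose enclosing $q$, with radius $\gamma$. Notches at its base contribute equally to both sides, so assume there are none. The conjugate pair contributes $2(\alpha|\gamma)$, plus 1 if $\alpha$ ends at $q$.

If $\gamma\in T^\circ$, then $\lambda$ cuts off exactly the corners at $q$ not adjacent to $\gamma$, once each, and the claim is immediate.

Otherwise $\gamma$ ends in a corner $k_0$. The noose runs along $\gamma$, through the other corners at $q$, and back. So $x_\alpha(\lambda)$ equals $2x_\alpha(\gamma)$ plus the number of ends of $\alpha$ at $q$. It remains to compare the terms $B_\alpha$.

- Let $\alpha$ be a loop at $q$. On the fan containing $k_0$, both minima vanish. On the other fan, $c_k(\lambda)=2c_k(\gamma)+1$. Hence $B_\alpha(\lambda)=2B_\alpha(\gamma)+1$.
- Let $\alpha$ be a loop elsewhere. The only possible new segment is the one turning around $q$. It passes through a corner at $q$ or, if $q$ is inner, through some corner twice. So it is not counted, and $B_\alpha(\lambda)=2B_\alpha(\gamma)$.

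This proves the claim for plain $\alpha$.

For $\rho'$, it suffices to check that $x_\rho+N=x_\ell-B_\ell$ for each arc of $M^\circ$, where $N$ is its number of ends at $o$. For $\rho$, for $\ell$, and for the noose based at $o$ with radius $\rho$, both sides equal $0$, $-1$ and $1$ respectively.

For any other arc, $x_\ell=2x_\rho+N$ and the inner fan has minimum $x_\rho$. The outer minimum is zero, since otherwise the arc would close up or would be the noose just considered. ∎

### 4.2 Counting ends

Let $q\in P$, and let $\gamma\in T^\circ$ join $q$ to $p\neq q$, where $\gamma$ is not the radius of a self-folded triangle. Let $k_1,k_2$ be the corners at $p$ adjacent to $\gamma$. Put
$$j_{\gamma,q}=\min\big(u_{k_1},\ u_{k_2},\ c_k\text{ for all corners $k$ at $q$ not adjacent to }\gamma\big).$$

For $x=x(L)$, this is the number of nooses with radius $\gamma$ that enclose $q$. Each such noose contributes 1 to every entry. Conversely, suppose the minimum is positive. Then $L$ cannot cross $\gamma$, since that would produce a closed curve around $q$. So the innermost $j_{\gamma,q}$ strands form such nooses.

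For $p\in P$, define $N_p(x)$ as the sum of the following terms:

- $n_k=u_k+\frac12(x_e^-+x_{e'}^-)$, for each corner $k$ at $p$, with sides $e,e'$, that is not in a self-folded triangle;
- $\max(x_\rho^-,x_\ell^-)-b_\ell$, for each self-folded triangle based at $p$, where $b_\ell$ is the minimum on the outer fan of $\ell$;
- $-j_{\gamma,q}$, for each pair $(\gamma,q)$ as above such that $p$ is either endpoint of $\gamma$.

Then $N_p(x(L))$ is the number of ends of $L$ at $p$. The subtracted terms remove the nooses that were included in $x^-$. A copy of $\ell$ is counted once in each of its two triangles.

### 4.3 The piecewise linear map

Define a continuous, positively homogeneous, piecewise linear self-map of $\mathbb R^{T^\circ}\times\mathbb R^P$ by
$$F(x,m)=\Big(d(x,m),\ \big(\min(m_p,\ N_p(x)-m_p)\big)_{p\in P}\Big).$$
Put $H=\mathbb R^{T^\circ}\times\mathbb R^P_{>0}$ and
$$U=F^{-1}(H)=\{0<m_p<N_p(x)\text{ for all }p\in P\}.$$

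Choose a finite central hyperplane arrangement such that, on each open chamber, all the functions above are linear, have constant sign, and compare in a constant way. Then $\overline U$ is the union of the closures of the chambers contained in $U$.

**Proposition 2.** *On every chamber contained in $U$, the Jacobian determinant of $F$ is positive.*

*Proof of Theorem A, assuming Proposition 2.* The map $F|_{\overline U}$ is proper and has finite fibres. The degree of $F:U\to H$ is the number of preimages of a generic point.

This degree is at most one. To see this, take a point of $H$ whose $d$-coordinates are all negative. Since $B_\alpha\le x_\alpha^+$, any preimage has $x_e<-m_p$ for every arc $e$ at $p$. So all $u$, $j$ and $B$ vanish. Each $p\in P$ has at least two corners outside self-folded triangles, so $N_p>2m_p$. Hence the last coordinates of $F$ equal $m$, and $d$ then determines $x$.

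It follows that $F$ is injective on $\overline U$. Take disjoint open neighbourhoods $O_i$ of the points of a fibre of $F|_{\overline U}$ over $y$. For a small ball $Y$ around $y$, properness gives $F^{-1}(Y)\cap\overline U\subset\bigcup O_i$. Each set $O_i\cap F^{-1}(Y\cap H)$ is open and nonempty. It maps properly, with positive degree, to the connected set $Y\cap H$. So there is only one $O_i$.

Finally, a tagged multi-arc $M$ has $m_p\in\{0,N_p\}$ for every $p$. By Lemma 1,
$$F(x(M^\circ),m)=(\text{d-vector of }M,\ 0).$$
The point $(x(M^\circ),m)$ lies in $\overline U$. Indeed, adding a small rational multiple of an ideal triangulation containing the arcs of $M^\circ$ makes every $N_p$ positive, and we can then perturb $m$. Thus the d-vector determines $M$. ∎

## 5. Proof of Proposition 2

### 5.1 Notation

Fix a chamber in $U$. Call an edge *negative* if $x_e\le0$, and *positive* otherwise. Call a corner *active* if $u_k>0$, and *touched* if $c_k=0$. A vertex is active, or touched, in a set of triangles if one of its corners there is.

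In a triangle that is not self-folded, the following hold because the chamber is open:

- A corner is touched exactly when it is active or has a negative side.
- At most one corner is active, and it is adjacent to all negative sides.
- If one or two sides are negative, there is an active corner.

Every vertex is touched somewhere. For $p\in P$ this follows from $N_p>0$. So at most one fan of a loop $\alpha$ has positive minimum. If one does, *direct* $\alpha$ into that side. Otherwise call $\alpha$ *neutral*. Negative loops are neutral.

Cut $S$ along all loops of $T^\circ$ into *pieces*. Since the loops separate, the dual graph is a tree. Each loop on the boundary of a piece is incoming, outgoing or neutral for that piece.

Write $N_p=\sum_\Pi N_p^\Pi$, assigning each term of §4.2 to the piece that contains its triangle or its arc $\gamma$. Then $N_p^\Pi=0$ unless $p$ is touched in $\Pi$.

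A dot denotes the derivative along a vector $(\dot x,\dot m)$, and we write $\mu=\dot m$. Suppose that $\dot d=0$. Then
$$\dot x_e=-\mu_p-\mu_q\quad(e=pq\text{ not a loop}),\qquad \dot x_\alpha=-2\mu_p+\varepsilon_\alpha\quad(\alpha\text{ a loop at }p),$$
where $\varepsilon_\alpha=\mu_p+\dot B_\alpha$. For a neutral loop, $\varepsilon_\alpha=\mu_p$. Put $\varepsilon_e=0$ for edges that are not loops.

In §§5.2–5.3 we fix a piece $\Pi$ and assume:

$$\varepsilon_\beta=0\text{ for every outgoing loop $\beta$ of }\Pi.\tag{$*$}$$

### 5.2 Derivatives of the minima

Call a vertex $v$ a *centre* of $\Pi$ in either of two situations.

- **Type I.** It is the base of an incoming loop $\alpha$. Put $\varphi_v=B_\alpha$.
- **Type J.** We have $j_{\gamma,v}>0$ for an arc $\gamma=pv$ of $\Pi$. Put $\varphi_v=j_{\gamma,v}$. The two triangles on $\gamma$ are active at $p$, and we call them the *hosts* of $v$. Since $v$ is touched somewhere, $\gamma$ is negative.

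A centre is not active in $\Pi$. All its edges in $\Pi$ other than $\gamma$ are positive, and all its loops on $\partial\Pi$ other than $\alpha$ are outgoing. In particular its type, and its $\alpha$ or $\gamma$, are unique.

Put $w_v=-\mu_v-\dot\varphi_v$. In type I we have $\varepsilon_\alpha=-w_v$.

**Lemma 3.** *Every centre $v$ satisfies one of the following.*

- **(0)** $w_v=0$.
- **(a)** *$\varphi_v=c_k=x_e$ for a side $e=vr$ of a corner $k$ in $\Pi$, with $r\ne v$, and $w_v=\mu_r$. The triangle of $k$, called the donor of $v$, is active at the $r$-end of $e$. The vertex $r$ is also touched in the other triangle on $e$.*
- **(b)** *$w_v=\varepsilon_f/2$, where $f$ is a neutral or incoming loop based at another vertex. It lies opposite $v$ in a triangle with no touched corner.*
- **(c)** *$v$ has type J and $w_v=-\mu_p$. The minimum is attained by $u_{k_i}$ in a host with no neutral side and no negative side except $\gamma$.*
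- **(d)** *$v$ has type J and degree two. Its hosts form a digon with two negative sides joining $p$ to a vertex $r$, possibly equal to $p$, and $w_v=\mu_r$.*

*Proof.* If the minimum is attained beyond an outgoing loop, $(*)$ gives $w_v=0$. If $\Pi$ is self-folded, the minimum is $x_\rho$ or $x_\ell/2$. This gives $w_v=0$ or $w_v=w_v/2$, so again $w_v=0$.

Next suppose $\varphi_v=c_k$ for a corner in $\Pi$, with sides $e,e'$ and opposite side $f$. If its triangle has no touched corner, then
$$w_v=\tfrac12(\varepsilon_f-\varepsilon_e-\varepsilon_{e'}).$$
If this triangle has a loop at $v$, only $\alpha$ can contribute. Then $w_v\in\{0,\pm w_v/2\}$, so $w_v=0$. Otherwise we get (0) or (b).

If the triangle has a touched corner, then $c_k=x_e$ for a side $e$ whose other end is active. This side is not a loop, because a loop at $v$ satisfies $\varphi_v\le B_e\le x_e/2$.

Consider the second corner at $v$ adjacent to $e$. If it occurs in the minimum, its count also equals $x_e$, so its triangle is active at $r$. If it does not, it lies in a host, and $u_{k_i}\ge x_e$ forces the third side of that host to be negative. This gives (a).

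Finally, suppose the minimum is attained only by terms $u_{k_i}$. Take a host where it is attained, with sides $\gamma$, $e=vr$ and $pr$.

If $pr$ is positive, differentiate $x_e-x_{pr}$. This gives (0) when $pr$ is a neutral loop, and (c) otherwise.

If $pr$ is negative, then $r\ne v$ and $\varphi_v=x_e$. The second corner at $v$ adjacent to $e$ has count at most $x_e$, so it does not occur in the minimum. It is therefore adjacent to $\gamma$. The third side of the second host is negative as before, and we get (d). ∎

For each centre, fix one case and one triangle witnessing it.

### 5.3 An inequality on each piece

Let $\kappa_p$ be the number of neutral loops at $p$ on $\partial\Pi$. Define
$$Q_\Pi=\sum_{p\in P}\mu_p\dot N_p^\Pi+\frac12\sum_{p\in P}\kappa_p\mu_p^2-\sum_{p\text{ touched in }\Pi}\mu_p^2 .$$

**Lemma 4.** *Assume $(*)$. Then $Q_\Pi\ge0$.*

*If $Q_\Pi=0$, and $p\in P$ is touched in $\Pi$ with $\kappa_p\le1$, then one of the following holds:*

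- *$\mu_p=0$;*
- *$p$ has degree two, its neighbours $q,r$ are touched in $\Pi$, and $\mu_p=-\mu_q-\mu_r$.*

*Proof.* **Step 1: pieces with one vertex.** Suppose $\Pi$ is a self-folded triangle based at $p$, or a triangle with all three corners at $p$. We may assume that $p\in P$ is touched in $\Pi$.

In the self-folded case, $\max(x_\rho^-,x_\ell^-)$ has derivative $\mu_p$. So $Q_\Pi=\mu_p^2/2$ if $\ell$ is neutral. If $\ell$ is outgoing, then $\dot b_\ell=-\mu_p$ and $Q_\Pi=\mu_p^2$.

In the other case, $Q_\Pi=7\mu_p^2/2$ if all sides are negative. Otherwise there is an active corner. Let it have $i$ neutral adjacent sides and $\delta\in\{0,1\}$ neutral opposite sides. Then $\dot N^\Pi_p=(2-i+\delta)\mu_p$, and
$$Q_\Pi=(1-i/2+3\delta/2)\mu_p^2.$$
The coefficient is nonnegative, and it is positive if $\kappa_p\le1$.

In every other piece, each triangle has at most one loop among its sides. We call its vertices the *base* and the *apex*. We treat such pieces from now on.

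**Step 2: the contribution of a triangle.** For a triangle, sum $\mu_p\dot n_k$ over its corners $k$, where $p$ is the vertex of $k$. Add $\mu_p^2/2$ if it has a neutral side based at $p$. For the moment omit the terms $\varepsilon_\alpha$ of incoming loops.

Let $\nu$ be the number of negative sides other than neutral loops. Direct differentiation gives the two tables below.

*No neutral side.* Let $a,b,c$ be the values of $\mu$ at the corners, with $a$ at the active corner. When $\nu=1$, the negative side joins the corners with values $a$ and $b$.

| $\nu$ | active corner | contribution |
|---|---|---|
| 0 | no | $0$ |
| 0 | yes | $2a^2$ |
| 1 | yes | $\frac32a^2+\frac12b^2$ |
| 2 | yes | $a^2+\frac12b^2+\frac12c^2$ |
| 3 | no | $\frac12(a^2+b^2+c^2)+[\frac12(a+b+c)^2]$ |

For example, the third row is $a(a-b)+\frac12(a+b)^2$.

*One neutral side.* Let $y$ be the value of $\mu$ at the base and $z$ its value at the apex.

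| $\nu$ | active corner | contribution |
|---|---|---|
| 0 | none | $[\frac12y^2]$ |
| 0 | base | $\frac32y^2$ |
| 1 | base | $y^2+\frac12z^2$ |
| 0 | apex | $\frac32z^2+[\frac12(y+z)^2]$ |
| 1 | apex | $z^2+\frac12y^2+[\frac12(y+z)^2]$ |
| 2 | apex | $\frac34z^2+\frac12y^2+[(y+\frac12z)^2]$ |
| 2 | none (all sides negative) | $\frac12(y^2+z^2)+[\frac12(2y+z)^2]$ |

The two rows with active base hold for either sign of the loop.

Call the coefficient of $\mu_p^2$ outside the square brackets the *weight* of $p$ in the triangle. Every touched vertex has weight at least $\frac12$.

**Step 3: the contribution of a centre.** Each centre $v$ contributes one further term to $Q_\Pi$.

In type I, if the triangle on $\alpha$ has an active apex $r$, the term is
$$-\mu_rw_v=\left[\tfrac12(\mu_r-w_v)^2\right]-\tfrac12\mu_r^2-\tfrac12w_v^2 .$$
In type I without an active apex, it is $0=[\frac12w_v^2]-\frac12w_v^2$. In type J it is
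$$(\mu_p+\mu_v)(\mu_v+w_v)=\left[\tfrac12\mu_v^2+\tfrac12(\mu_p+\mu_v+w_v)^2\right]-\tfrac12\mu_p^2-\tfrac12w_v^2 .$$

We absorb the negative terms by deductions from weights and brackets. For $-\frac12\mu_r^2$, deduct $\frac12$ from the weight of $r$ in the triangle on $\alpha$. For $-\frac12\mu_p^2$, deduct $\frac14$ from the weight of $p$ in each host. For $-\frac12w_v^2$, use the case given by Lemma 3:

- In case (a), deduct $\frac12$ from the weight of $r$ in the donor.
- In case (b), we have $\frac12w_v^2=\frac18\varepsilon_f^2$. Take this from the bracket $[\frac12\varepsilon_f^2]$. That bracket belongs to the triangle if $f$ is neutral, and to the centre at the base of $f$ if $f$ is incoming. It is used only once, so three quarters of it remain.
- In case (c), deduct a further $\frac12$ from the weight of $p$ in the chosen host.
- In case (d), deduct $\frac14$ from the weight of $r$ in each host.

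Let $W_p$ be the total remaining weight of $p$. We now have
$$Q_\Pi=\sum_{p\text{ touched in }\Pi}(W_p-1)\mu_p^2+(\text{positive multiples of the brackets}).\tag{1}$$

**Step 4: $W_p\ge1$ for every touched $p\in P$.** At an active corner, each adjacent side accounts for deductions made by at most one centre, namely its other endpoint. The amount is $\frac12$ for a positive side. For a negative side it is $\frac14$, or $\frac34$ in case (c), or $\frac12$ in case (d) with $r=p$.

An incoming opposite side costs $\frac12$. In that situation both adjacent sides lead to the same centre, so only one of them can cause a deduction. Triangles with a neutral side and an active apex contain no centre, and have no deductions.

Hence the remaining weight of a touched vertex in a triangle is at least $\frac12$, and that of an active vertex exceeds $\frac12$, with four exceptions:

1. In a host of two centres, the active vertex retains $\frac12$.
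2. In case (d) with $r=p$, the active vertex retains $\frac12$ in each host.
3. In case (d) with $r\ne p$, the vertex $r$ retains $\frac14$ in each host. Here $r$ is not a centre, since it has two negative edges.
4. In a chosen host of case (c) that is also a donor, the active vertex retains $\frac14$.

Suppose exception 4 occurs at $p$, in a host of $v$ that is the donor of $v'$ along $e=pv'$. The vertices $p,v,v'$ are distinct. Let $\Delta$ be the other host of $v$, and let $\Delta'$ be the other triangle on $e$. The vertex $p$ is touched in both.

Neither $\Delta$ nor $\Delta'$ is exception 4 at $p$, since $v$ has only one chosen host and $v'$ only one donor. Neither is exception 3 at $p$: the triangle $\Delta$ is active at $p$, and $\Delta'$ shares a positive side with a triangle having only one negative side.

If $\Delta\ne\Delta'$, then $W_p\ge\frac14+\frac12+\frac12$. If $\Delta=\Delta'$, that triangle retains $\frac32-\frac14$ at $p$. In both cases $W_p>1$.

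Now suppose exception 4 does not occur at $p$. Count the two triangles of each exception 3 at $p$ together, as a single unit of weight $\frac12$. Such a unit is never alone, since $p$ is also touched across the sides of the digon. So $W_p\ge1$ whenever $p$ is touched in more than one triangle.

If $p$ is touched in only one triangle, it has no negative edge in $\Pi$ other than a loop. It is active there with $\nu=0$, and that triangle is neither a donor nor a host. Thus $W_p\ge\frac32$.

By (1), $Q_\Pi\ge0$. We have also shown that $W_p>1$ whenever $p$ is active in a triangle other than exceptions 1 and 2.

**Step 5: equality.** Suppose $Q_\Pi=0$. Then every bracket vanishes, and $\mu_p=0$ whenever $W_p>1$. Hence $w_v=0$ in cases (0), (a), (b) and (c).

For a centre of type J, the bracket gives $\mu_v=0$ and $\mu_p=-w_v$. So $\mu_p=0$ outside case (d). In case (d) we get $\mu_p=-\mu_r$, and either $r=p$ or $p$ is active outside exceptions 1 and 2. So $\mu_p=\mu_r=0$ there too.

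Therefore $\mu$ vanishes at all active vertices, at all centres of type J, and at all vertices that had a deduction. By the second table, it also vanishes at the base of each neutral loop whose triangle has a positive side.

Let $p\in P$ be touched, with $\mu_p\ne0$ and $\kappa_p\le1$. Then $W_p=1$, so $p$ is touched in exactly two triangles, with weight $\frac12$ in each. It has a negative arc in $\Pi$ that is not a loop.

Suppose it has only one such arc, $\gamma$. Then no triangle of $\Pi$ at $p$ has all sides negative. So $\kappa_p=0$, and all loops at $p$ on $\partial\Pi$ are outgoing. Both triangles on $\gamma$ are active at its other end, and the corners at $p$ not adjacent to $\gamma$ are untouched. Thus $p$ is a centre of type J, a contradiction.

So both triangles contain the same two negative non-loop arcs at $p$. Since $p$ is not active, has weight $\frac12$, and has $\mu_p\ne0$, the tables show that all their sides are negative. The brackets then say that $\mu$ sums to zero over the corners of each.

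If $p$ is the base of a loop in both triangles, then $\kappa_p\ge2$. If it is the base of a loop in exactly one, then $2\mu_p+\mu_q=\mu_p+2\mu_q=0$ for the other vertex $q$. Both are impossible. So $p$ has degree two, and the second alternative of the lemma holds. ∎

### 5.4 Assembling the pieces

**Lemma 5.** *If $\dot d=0$ and $\mu_p\dot N_p\le\mu_p^2$ for all $p\in P$, then $\dot x=0$ and $\mu=0$.*

*Proof.* Glue the pieces along the neutral loops to form *regions*. The directed loops make the regions into an oriented tree. A loop at $p$ that separates two touched corners at $p$ is neutral, so each vertex is touched in exactly one region.

We prove by induction, starting from the sinks, that each region $R$ has two properties:

- $\mu$ vanishes at the vertices touched in $R$;
- $\varepsilon$ vanishes on the loops directed into $R$.

The induction hypothesis gives $(*)$ for every piece of $R$.

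Let $p\in P$ be touched in $R$. The neutral loops at $p$ are the edges of the smallest subtree of the dual tree containing all pieces where $p$ is touched. Over the nodes of any tree, $1-\frac12\deg$ sums to 1. The nodes of this subtree where $p$ is not touched have degree at least two. Hence
$$\sum_{\Pi:\ p\text{ touched in }\Pi}\big(1-\tfrac12\kappa_p(\Pi)\big)\ge1.\tag{2}$$
In particular, $\kappa_p\le1$ for at least one piece where $p$ is touched.

Form the incidence graph between the pieces of $R$ and the punctures of $P$ touched in $R$. It is a forest, because the loops at different vertices form edge-disjoint subtrees of the dual tree.

Call an edge $(p,\Pi)$ *solid* if $p$ is touched in $\Pi$, and consider the components of the solid subgraph. Contracting them leaves a forest. So we can order them such that, for every other edge $(p,\Pi)$, the component of $p$ precedes that of $\Pi$.

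Let $K$ be a component, and suppose $\mu$ vanishes on all earlier ones. For $\Pi\in K$, the terms of $Q_\Pi$ belonging to untouched vertices then vanish. By (2),
$$0\le\sum_{\Pi\in K}Q_\Pi\le\sum_{p\in K}\big(\mu_p\dot N_p-\mu_p^2\big)\le0 .$$

By Lemma 4, each $p\in K$ either has $\mu_p=0$, or has degree two and satisfies $\mu_p=-\mu_q-\mu_r$. In the second case, $q$ and $r$ are boundary points or lie in $K$. Neither is a puncture of degree two, since $S$ would then be a thrice-punctured sphere. So $\mu_q=\mu_r=0$, and again $\mu_p=0$.

Thus $\mu$ vanishes at all vertices touched in $R$. By Lemma 3, each incoming loop $\alpha$ of a piece of $R$ now satisfies $\varepsilon_\alpha=0$, or $\varepsilon_\alpha=-\varepsilon_f/2$ for another incoming loop $f$ of that piece. Taking the largest absolute value shows that they all vanish. This completes the induction.

Hence $\mu=0$ and $\varepsilon=0$, and so $\dot x=0$. ∎

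*Proof of Proposition 2.* The rows of the Jacobian are $\dot d$ and, for each $p\in P$, either $\mu_p$ or $\dot N_p-\mu_p$. Deform the rows of the second kind linearly to $\mu_p$. A kernel vector of any intermediate matrix satisfies the hypotheses of Lemma 5, so it is zero. The determinant therefore has the sign of $\det(I-\partial B/\partial x)$, where $B_e=0$ for arcs that are not loops.

It remains to show that $I-s\,\partial B/\partial x$ is invertible for $0<s\le1$. Suppose $\dot x=s\dot B$. Then $\dot x$ vanishes except on directed loops.

Suppose it also vanishes on the outgoing loops of a piece. Then so does $\dot B$. The computation in Lemma 3, with $\mu=0$, shows that each incoming loop $\alpha$ has $\dot x_\alpha=0$ or $\dot x_\alpha=\pm s\dot x_f/2$, with $f$ incoming for the same piece. So $\dot x$ vanishes on the incoming loops too. Induction along the tree gives $\dot x=0$.

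The determinant is 1 at $s=0$, so it is positive at $s=1$. ∎

This completes the proof of Theorem A.

## 6. Proof of the Corollary

We use the description in [FeST]. The cluster variables and seeds of an orbifold correspond to its tagged arcs and tagged triangulations.

Replace each orbifold point by a puncture, and each pending arc by a conjugate pair. An arc $\beta$ of the orbifold becomes an orbit $[\beta]$ of the group $(\mathbb Z/2)^k$ that changes tags at the $k$ new punctures. Triangulations become triangulations, and a flip becomes one flip or two commuting flips.

Let $(b_{ij})$ be the exchange matrix of the surface. For orbits $I\ni i$ and $J\ni j$, put $\bar b_{IJ}=|J|\,b_{ij}$. The exchange matrix of the orbifold is $(h_I\bar b_{IJ}/h_J)$. Here $h=1$ on ordinary arcs, and $h\in\{1,2\}$ on pending arcs according to the weight of the orbifold point.

The d-vectors are determined by their initial values and the recurrence [FZ2, (7.7)]
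$$\mathbf d_j'=-\mathbf d_j+\max\Big(\sum_i b_{ij}^+\mathbf d_i,\ \sum_i b_{ij}^-\mathbf d_i\Big).$$
Put
$$\delta(\alpha,\beta)=\sum_{\tilde\beta\in[\beta]}(\tilde\alpha|\tilde\beta).$$
By symmetry, this does not depend on the choice of $\tilde\alpha\in[\alpha]$. Conjugate arcs have equal rows and equal columns in $(b_{ij})$. Summing the recurrence over an orbit therefore shows that $\delta$ satisfies the recurrence for $\bar b$, with the correct initial values. So the d-vectors of the orbifold have entries $h_\alpha\delta(\alpha,\beta)/h_\beta$.

The d-vector of a cluster monomial $\prod x_\beta^{n_\beta}$ thus determines the d-vector of the tagged multi-arc $\sum_\beta(2n_\beta/h_\beta)[\beta]$ on a surface of genus zero. By Theorem A, it determines this multi-arc, and hence the monomial.

The classical affine types arise from annuli, and from discs with two interior points, each a puncture or an orbifold point [FST, FeST]. All of these have genus zero. ∎

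## References

- [CK] P. Caldero, B. Keller, *From triangulated categories to cluster algebras II*, Ann. Sci. École Norm. Sup. 39 (2006).
- [CZ] J. Chen, Y. Zheng, *A geometric realization for maximal almost pre-rigid representations over type D quivers*, arXiv preprint, May 2024.
- [F] J. Fei, *Hessian defect, compatibility degree, and canonical decomposition*, arXiv:2503.12700.
- [FeST] A. Felikson, M. Shapiro, P. Tumarkin, *Cluster algebras and triangulated orbifolds*, arXiv:1111.3449.
- [FG1] C. Fu, S. Geng, *On indecomposable τ-rigid modules over cluster-tilted algebras of tame type*, arXiv:1705.10939.
- [FG2] C. Fu, S. Geng, *Denominator conjecture for some surface cluster algebras*, arXiv:2407.11826.
- [FG3] C. Fu, S. Geng, *On denominator conjecture for cluster algebras of finite type*, preprint, 2024.
- [FST] S. Fomin, M. Shapiro, D. Thurston, *Cluster algebras and triangulated surfaces. Part I: Cluster complexes*, Acta Math. 201 (2008).
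- [FT] S. Fomin, D. Thurston, *Cluster algebras and triangulated surfaces. Part II: Lambda lengths*, Mem. Amer. Math. Soc. 255 (2018).
- [FZ1] S. Fomin, A. Zelevinsky, *Cluster algebras: notes for the CDM-03 conference*, Current Developments in Mathematics 2003.
- [FZ2] S. Fomin, A. Zelevinsky, *Cluster algebras IV: Coefficients*, Compos. Math. 143 (2007).
- [M] L. Mosher, *Tiling the projective foliation space of a punctured surface*, Trans. Amer. Math. Soc. 306 (1988).
- [RS] D. Rupel, S. Stella, *Some consequences of categorification*, SIGMA 16 (2020).
- [STW] H. Samelson, R. Thrall, O. Wesler, *A partition theorem for Euclidean n-space*, Proc. Amer. Math. Soc. 9 (1958).
- [SZ] P. Sherman, A. Zelevinsky, *Positivity and canonical bases in rank 2 cluster algebras of finite and affine types*, Moscow Math. J. 4 (2004).
- [Y1] T. Yurikusa, *Denominator vectors and dimension vectors from triangulated surfaces*, arXiv:2305.08097.
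- [Y2] T. Yurikusa, *Dimension vectors of τ-rigid modules and f-vectors of cluster monomials from triangulated surfaces*, arXiv:2410.00133.
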